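\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathbf W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\HH}{\mathfrak H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lra}{\longrightarrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Lifting low-dimensional representations beyond $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
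Fix a field $k$ of characteristic $p>0$, and write $\W_r(k)$ for its Witt vectors of length $r\leq\infty$. We determine all triples $(d,k,r)$ such that every representation $G\to\GL_d(k)$ of every cyclotomic profinite group lifts to $\W_r(k)$. The case $r=2$ is due to De Clercq--Florence and Merkurjev--Scavia. For each $q\geq4$ we find a $2$-dimensional representation over $\F_q$ which lifts modulo $p^2$ and no further, even with ramified coefficients, although it stably lifts to $\W(\F_q)$. The same happens in dimension $4$ over $\F_2$.

For all but finitely many $q$, we also give a rank two $\F_q$-local system on a smooth variety which lifts to $\W(\F_q)$ on no dense open subset. Its generic fibre is a $2$-dimensional Galois representation with no finitely ramified lift to $\W(\F_q)$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is a field of characteristic $p>0$, and $\W_\infty(k)=\W(k)$. Given a profinite group $G$ and a continuous representation
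$$\bar\rho:G\lra\GL_d(k),$$
one would like to know for which $r$ it lifts to $\W_r(k)$.

For absolute Galois groups, $d=2$ and $k$ finite, an argument of Khare \cite{K}, extended to all fields by Serre, gives a lift to $\W_2(k)$. De Clercq and Florence axiomatized the Kummer theory behind it in the notion of a \emph{cyclotomic} profinite group. Their main theorem \cite[Theorem 6.1]{DCF} applies to such groups when $d=2$, and when $k=\F_2$ and $d\leq4$. It says that $\bar\rho$ lifts to $\W_2(k)$, and that it lifts further \emph{stably}, that is, on an open subgroup of index prime to $p$. Merkurjev and Scavia \cite{MS1,MS2} proved that for every other $(d,k)$ with $d\geq2$, some Galois representation has no lift to $\W_2(k)$.

This settles $r=2$. For $r\geq3$ it leaves the question whether the word ``stably'' can be removed. Khare and Larsen \cite[\S3]{KL} ask about lifts of Galois representations to $\W(k)$, and obtain them for reducible representations of dimension $2$. The negligible cohomology used in \cite{MS1,MS2} does not decide the question: the kernel of $\GL_d(\W_3(k))\to\GL_d(k)$ is not abelian, and every obstruction visible on a Sylow subgroup vanishes.

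Our main result, Theorem \ref{main}, is the complete answer for cyclotomic groups. Let $d\geq2$ and $2\leq r\leq\infty$. All $d$-dimensional representations over $k$ of all $(1,\infty)$-cyclotomic groups lift to $\W_r(k)$ in the following cases, and in no others.
\begin{enumerate}[label=\alph*)]
\item $r=2$, and either $d=2$ or $(d,k)=(4,\F_2)$.
\item $d=2$, and $k$ has no finite subfield with more than three elements.
\item $(d,k)=(3,\F_2)$.
\end{enumerate}
The essential new statement is Theorem \ref{threshold}, which produces representations that lift modulo $p^2$ and no further, over any discrete valuation ring of characteristic zero. The groups involved are a variant of the cyclotomic closure of De Clercq and Florence \cite{DCF1}. What we add is the observation that commuting elements lift to commuting elements in this construction. This is incompatible with the commutators that appear just beyond $p^2$.

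Our second result concerns local systems and actual Galois groups. Theorem \ref{local} shows that, for all but finitely many $q$, the generic $\SL_2(\F_q)$-local system lifts to $\W(\F_q)$ on no dense open subset. So ``stably'' cannot be removed from the Zariski-local statement \cite[Corollary 6.3]{DCF} either. On a fixed variety non-liftability is easy, because the fundamental group may be finite (see \cite{Lu}); the point here is that the variety may be shrunk at will. The proof combines the theorem of Corlette and Simpson \cite{CS} with an estimate on cusp neighbourhoods of Hilbert modular varieties, whose idea comes from Bakker and Tsimerman \cite{BT}. We do not decide whether $2$-dimensional \emph{Galois} representations always lift modulo $p^3$; see Remark \ref{open}.

Section \ref{S2} fixes the definitions. Section \ref{S3} constructs the cyclotomic groups, and section \ref{S4} proves the main theorem. Sections \ref{S5} and \ref{S6}, which are independent of it, treat local systems.

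\section{Lifts and cyclotomic pairs}\label{S2}

Coefficient rings are discrete, except for $\W(k)$ and complete discrete valuation rings, which have their inverse limit topology. Representations and cohomology of profinite groups are continuous.

\begin{defi}
Let $R$ be a local ring whose residue field is an extension of $k$. A lift of $\bar\rho:G\to\GL_d(k)$ to $R$ is a representation $G\to\GL_d(R)$ reducing to $\bar\rho$. We say that $\bar\rho$ stably lifts to $R$ if its restriction to some open subgroup of index prime to $p$ lifts to $R$.
\end{defi}

\begin{defi}[{\cite[Definition 4.3]{DCF}}]
Let $1\leq e\leq\infty$, and let $\mathcal T$ be a free $\W_{e+1}(k)$-module of rank one with an action of $G$. The pair $(G,\mathcal T)$ is $(1,e)$-cyclotomic if
$$H^1(U,\mathcal T)\lra H^1(U,\mathcal T\otimes k)$$
is onto for all open subgroups $U\subset G$. The group $G$ is then called $(1,e)$-cyclotomic, relative to $k$.
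\end{defi}

A group which is $(1,\infty)$-cyclotomic relative to $\F_p$ is $(1,e)$-cyclotomic relative to $k$, for all $e$ and $k$ \cite[Corollary 4.8]{DCF}. By Kummer theory, this applies to absolute Galois groups of fields of characteristic zero. We use two earlier results.

\begin{thm}[{\cite[Theorem 6.1]{DCF}}]\label{dcf}
Suppose that $d=2$, or that $k=\F_2$ and $d\leq4$. If $G$ is $(1,e)$-cyclotomic, every representation $G\to\GL_d(k)$ lifts to $\W_2(k)$ and stably lifts to $\W_{e+1}(k)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.1]{MS2}}]\label{ms}
Suppose that $d\geq3$ and $k\neq\F_2$, or that $d\geq5$. Then the absolute Galois group of some field of characteristic zero has a $d$-dimensional representation over $k$ with no lift to $\W_2(k)$.
\end{thm}

\section{Cyclotomic covers of finite groups}\label{S3}

We make a finite group cyclotomic by repeatedly dividing the characters of its subgroups by $p$. The next lemma performs one step.

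\begin{lem}\label{step}
For every finite group $\Gamma$, there is a surjection of finite groups $\Gamma^+\to\Gamma$ with the following properties.
\begin{enumerate}
\item Its kernel is abelian.
\item Every homomorphism $\Z^m\to\Gamma$ lifts to $\Gamma^+$.
\item If $U\subset\Gamma$ is a subgroup with preimage $U^+$, every $\chi\in\Hom(U,\Q_p/\Z_p)$ becomes divisible by $p$ in $\Hom(U^+,\Q_p/\Z_p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X$ be the disjoint union of the $\Gamma$-sets $\Gamma/U$, one for each pair $(U,\chi)$ as in (3), and let $x_{U,\chi}\in X$ be the corresponding base point. Put $M=(\Q_p/\Z_p)^X$. By Shapiro's lemma there is a $1$-cocycle $c:\Gamma\to M$ such that $c(g)(x_{U,\chi})=\chi(g)$ for all $(U,\chi)$ and all $g\in U$. Define
$$\Gamma^+=\{(a,g)\in M\rtimes\Gamma\ :\ pa=c(g)\}.$$
This is a subgroup, because $c$ is a cocycle. It is an extension of $\Gamma$ by the finite abelian group $M[p]$, which gives (1). The map $(a,g)\mapsto a(x_{U,\chi})$ is a character of $U^+$, and $p$ times it is $\chi$. This gives (3).

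Let $f:A=\Z^m\to\Gamma$ be a homomorphism. Lifting $f$ amounts to dividing $c\circ f$ by $p$ in the group of cocycles $Z^1(A,M)$. By Shapiro's lemma, $H^1(A,M)$ is a direct sum of groups $\Hom(A_x,\Q_p/\Z_p)$, where $A_x$ is the stabilizer of a point $x\in X$. These are divisible, since $A_x$ is free abelian. The group of coboundaries is a quotient of $M$, so it is divisible too. Hence $Z^1(A,M)$ is divisible, and (2) follows.
\end{proof}

\begin{prop}\label{cover}
Let $H$ be a finite group. There is a profinite group $G$, with a basis of open normal subgroups $N_0\supset N_1\supset\cdots$, such that:
\begin{enumerate}
\item $G/N_0=H$, and each $N_i/N_{i+1}$ is abelian;
\item every finite family of commuting elements of $G/N_i$ lifts to a family of commuting elements of $G$;
\item the pair $(G,\Z_p)$, with trivial action, is $(1,\infty)$-cyclotomic.
\end{enumerate}
\end{prop}

\begin{proof}
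Put $\Gamma_0=H$, $\Gamma_{i+1}=\Gamma_i^+$, $G=\varprojlim\Gamma_i$ and $N_i=\ker(G\to\Gamma_i)$. Items (1) and (2) follow from the same items of Lemma \ref{step}.

Let $U\subset G$ be open. A character $U\to\Q_p/\Z_p$ factors through $U/N_i$ for some $i$, so it is divisible by $p$. Starting from $\chi_1:U\to p^{-1}\Z/\Z$, we can therefore choose characters $\chi_n$ with $p\chi_{n+1}=\chi_n$. Together they define a homomorphism $U\to\varprojlim p^{-n}\Z/\Z=\Z_p$ lifting $\chi_1$.
\end{proof}

\section{Representations of cyclotomic groups beyond $p^2$}\label{S4}

Let $q$ be a power of $p$. Until the end of the proof of Theorem \ref{threshold}, assume that
$$d=2\text{ and }q\geq4,\qquad\text{or}\qquad d=4\text{ and }q=2.$$
Let $G$ be the group attached to $H=\GL_d(\F_q)$ by Proposition \ref{cover}, and let $\bar\rho:G\to H$ be the projection.

\begin{lem}\label{primitive}
Let $k\supset\F_q$ be algebraically closed. A commutative subalgebra $C\subset M_d(k)$ normalized by $H$ consists of scalars.
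\end{lem}

\begin{proof}
The group $\SL_d(\F_q)$ is perfect and acts irreducibly on $k^d$. If $\mathfrak n$ is the nilradical of $C$, then $\mathfrak nk^d$ is a proper stable subspace, so $\mathfrak n=0$. Thus $C$ is diagonalizable, and $\SL_d(\F_q)$ permutes its weight spaces. There are at most four of them and $S_4$ is solvable, so each is stable. Hence there is only one.
\end{proof}

\begin{lem}\label{scalar}
Let $R$ be an Artinian local ring with algebraically closed residue field $k\supset\F_q$. If $\bar\rho$ has a lift $\rho$ to $R$ such that $\rho(N_0)$ consists of scalars, then $p=0$ in $R$.
\end{lem}

\begin{proof}
Write $u(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. If $A\in M_2(R)$ lifts $u(1)$, then $R^2$ is free of rank one over $R[A]=R\oplus RA$. The centralizer of $A$ is therefore $R[A]$.

\emph{Case 1: $d=2$ and $q\neq p$.} Choose $b\in\F_q\setminus\F_p$. By Proposition \ref{cover}(2), $u(1)$ and $u(b)$ have commuting lifts $A,B\in\rho(G)$. Both $A^p$ and $B^p$ are scalar. Put $X=A-1$ and write
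$$(1+zX)^p=P(z)+Q(z)X,\qquad P,Q\in R[z].$$
The polynomial $Q$ has degree at most $p$, and its coefficient of $z$ is $p$. For $0\leq i,j<p$, the matrix $A^iB^j$ lies in $R[A]$ and reduces to $u(i+jb)$. It is thus an invertible scalar times $1+z_{ij}X$, where $z_{ij}$ lifts $i+jb$. Its $p$-th power is scalar, so $Q(z_{ij})=0$. We have found $p^2$ roots of $Q$ whose differences are units. Hence $Q=0$, and $p=0$.

\emph{Case 2: $d=2$ and $q=p\geq5$.} Let $A,T\in\rho(G)$ lift $u(1)$ and $\mathrm{diag}(2,1)$. Then $TAT^{-1}$ is a scalar multiple of $A^2$, so it lies in $R[A]$. Write $A=\lambda(1+X)$ with $\lambda\in R^\times$ and $\tr X=0$. The traceless elements of $R[A]$ are the multiples of $X$, so $TXT^{-1}=aX$, where $a$ reduces to $2$. As $X^2$ is scalar, $(a^2-1)X^2=0$. Since $3$ is invertible, $X^2=0$. Now $A^p=\lambda^p(1+pX)$ is scalar, whence $p=0$.

\emph{Case 3: $d=4$ and $q=2$.} Identify $\F_2^4$ with $\F_4^2$, and let $\omega$ generate $\F_4^\times$. Lift $\omega\cdot\mathrm{Id}$, $u(1)$ and $u(\omega)$ to commuting elements $\Omega,A,B$ of $\rho(G)$. The characteristic polynomial of $\Omega$ reduces to $(z-\omega)^2(z-\omega^2)^2$. By Hensel's lemma, $R^4$ splits accordingly into two free summands of rank two, stable under $A$ and $B$. On one of them, $A$ and $B$ lift $u(1)$ and $u(\omega)$ and have scalar squares. The computation of Case 1 gives $2=0$.
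\end{proof}

\begin{thm}\label{threshold}
Let $\cO$ be a complete discrete valuation ring of characteristic zero whose residue field contains $\F_q$, and let $I$ be a proper ideal of $\cO$. The representation $\bar\rho:G\to\GL_d(\F_q)$ of the $(1,\infty)$-cyclotomic group $G$ lifts to $\cO/I$ if and only if $p^2\in I$.
\end{thm}

\begin{proof}
If $p^2\in I$, then $\cO/I$ is a $\W_2(\F_q)$-algebra, and Theorem \ref{dcf} applies.

Suppose that $p^2\notin I$ and that a lift exists. After extending $\cO$, we may assume that its residue field $k$ is algebraically closed. Let $\varpi$ be a uniformizer, and let $s$ be the valuation of $p$. Since $I\subset(\varpi^{2s+1})$, we have a lift $\rho$ to $R=\cO/\varpi^{2s+1}$.

We claim that $\rho(N_0)$ is scalar modulo $\varpi^j$ for $1\leq j\leq s+1$. This is clear for $j=1$. Assume it for some $j\leq s$. For $x\in N_0$ write
$$\rho(x)=\lambda_x+\varpi^jX_x,\qquad\lambda_x\in1+\varpi R,\quad X_x\in M_d(R),$$
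and let $\xi(x)$ be the class of $X_x$ in $M_d(k)/k$. Then $\xi$ is a well-defined homomorphism on $N_0$, equivariant for conjugation by $G$. We must show that $\xi=0$.

By continuity, $\xi(N_i)=0$ for large $i$. Suppose that $\xi(N_{i+1})=0$. The group $N_i/N_{i+1}$ is abelian, so by Proposition \ref{cover}(2) it has a set of pairwise commuting representatives in $N_i$. For two such representatives $x,y$,
$$0=\rho(x)\rho(y)-\rho(y)\rho(x)=\varpi^{2j}(X_xX_y-X_yX_x).$$
As $2j\leq2s$, the matrices $X_x$ and $X_y$ commute modulo $\varpi$. The preimage of $\xi(N_i)$ in $M_d(k)$ therefore generates a commutative subalgebra. It is normalized by $H$, because $N_i$ is normal in $G$. Lemma \ref{primitive} gives $\xi(N_i)=0$. By descending induction $\xi=0$, and the claim follows.

Taking $j=s+1$, Lemma \ref{scalar} gives $p=0$ in $\cO/\varpi^{s+1}$, a contradiction.
\end{proof}

We turn to the cases where lifts do exist. Let $k_0$ be the algebraic closure of $\F_p$ in $k$. For reducible representations, the argument below is Khare's; compare \cite[Proposition 3.7]{KL}.

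\begin{lem}\label{positive}
Suppose that $d=2$ and $|k_0|\leq3$, or that $(d,k)=(3,\F_2)$. If $G$ is any $(1,e)$-cyclotomic group, every $\bar\rho:G\to\GL_d(k)$ lifts to $\W_{e+1}(k)$.
\end{lem}

\begin{proof}
The groups $\GL_2(\F_2)$, $\GL_2(\F_3)$ and $\GL_3(\F_2)$ have faithful representations of degrees $2$, $2$ and $3$ over $\Q$, $\Q(\sqrt{-2})\subset\Q_3$ and $\Q(\sqrt{-7})\subset\Q_2$ respectively. Choosing a stable lattice embeds each in $\GL_d(\Z_p)$. None has a non-trivial normal $p$-subgroup, so reduction modulo $p$ is injective on the image. Hence $\GL_d(\Z_p)\to\GL_d(\F_p)$ has a section in these three cases. This settles $d=3$.

Let $d=2$, and suppose first that $\bar\rho$ is irreducible. We show that its finite image $\Gamma$ is conjugate into $\GL_2(k_0)$, so that the section applies. Traces and determinants of elements of $\Gamma$ lie in $k_0$. The $k$-span of $\Gamma$ is either a quadratic field extension of $k$, or $M_2(k)$. In the first case $\Gamma$ is cyclic, and a generator is conjugate to its companion matrix. In the second case, non-degeneracy of the trace form shows that the $k_0$-span of $\Gamma$ is a $k_0$-form of $M_2(k)$. It is split because $k_0$ is finite, and we conclude by Skolem--Noether.

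Suppose now that $\bar\rho$ is reducible. Characters have Teichm\"uller lifts, so after a twist $\bar\rho$ is given by a class $c\in H^1(G,\mathcal T\otimes k(\theta))$, for some $\theta:G\to k^\times$. The index of $U=\ker\theta$ is prime to $p$. Let $L$ be the twist of $\mathcal T$ by the Teichm\"uller lift of $\theta$. The restriction of $c$ to $U$ lifts to some $c'\in H^1(U,L)$. Then $[G:U]^{-1}\mathrm{cor}(c')\in H^1(G,L)$ lifts $c$, and defines a lift of $\bar\rho$.
\end{proof}

\begin{thm}\label{main}
Let $d\geq2$ and $2\leq r\leq e+1\leq\infty$. Every $d$-dimensional representation over $k$ of every $(1,e)$-cyclotomic profinite group lifts to $\W_r(k)$ if and only if one of the following holds:
\begin{enumerate}[label=\alph*)]
\item $r=2$, and either $d=2$ or $(d,k)=(4,\F_2)$;
\item $d=2$ and $|k_0|\leq3$;
\item $(d,k)=(3,\F_2)$.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{dcf} and Lemma \ref{positive}. Suppose that none of the conditions holds. If Theorem \ref{ms} applies, we are done. Otherwise $r\geq3$, and either $(d,k)=(4,\F_2)$, or $d=2$ and $k$ contains a field $\F_q$ with $q\geq4$. Take $\bar\rho$ as in Theorem \ref{threshold}. A lift to $\W_r(k)$ would give a lift to $\W(\bar k)/p^3$, which does not exist.
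\end{proof}

\section{Period maps of rank two local systems}\label{S5}

By \cite[Theorem 1.8]{PS} and \cite{Bi}, there is a constant $J\geq60$ such that every finite group of birational transformations of a rationally connected complex variety of dimension at most $6$ has a normal abelian subgroup of index at most $J$.

\begin{defi}
A prime power $q=p^n$ is large if $n\geq7$ or $|\PSL_2(\F_q)|>J$.
\end{defi}

All but finitely many prime powers are large; fix one. From now on $H=\SL_2(\F_q)$, and $P\simeq(\Z/p)^n$ is its upper unitriangular subgroup. Let $V=\mathbb A^m_\Q$ be the regular representation of $H$, and let $S$ be the quotient by $H$ of the locus where the action is free. The smooth variety $S$ carries a tautological rank two $\F_q$-local system $\mathcal L$.

Fix a dense open $U\subset S_\C$. Write $U'\subset V_\C$ for its preimage, $\widetilde U$ for its universal cover, and $\Pi$ for its topological fundamental group, which surjects onto $H$. A \emph{boundary loop} is the image of a small circle under a holomorphic map from the punctured disc $\Delta^*$ to $U$ which is meromorphic at $0$.

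\begin{thm}[{\cite[Theorem 1]{CS}, \cite[Theorem A]{LPT}}]\label{cs}
Let $\rho:\Pi\to\SL_2(\C)$ be Zariski dense, and suppose that its projectivization does not factor through a morphism from $U$ to an orbicurve. Then boundary loops have quasi-unipotent images, the traces of $\rho$ are algebraic integers, and $\rho$ underlies a polarized complex variation of Hodge structure.
\end{thm}

\begin{lem}\label{fibre}
Let $\phi:U\to T$ be a morphism of varieties whose image has dimension at most $6$. Some fibre of $\phi$ contains a connected subvariety $\Phi$ such that $\pi_1(\Phi)\to H$ is onto.
\end{lem}

\begin{proof}
We may assume $\phi$ dominant. Let $E$ be the algebraic closure of $\C(T)$ in $\C(V)$. It is $H$-stable, and it is the function field of a unirational variety $T'$ of dimension at most $6$.

Suppose that $H$ acts non-trivially on $E$. The kernel of the action is then central, so $|\PSL_2(\F_q)|\leq J$. Moreover $P$ acts faithfully on $E$, and its essential dimension is $n$ \cite[Theorem 6.1]{BR}, so $n\leq6$. This contradicts the largeness of $q$.

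Thus $E\subset\C(U)$. Since $E$ is algebraically closed in $\C(U')$, the cover $U'\to U$ is connected over a general fibre $\Phi$ of $U\dashrightarrow T'$.
\end{proof}

\begin{lem}\label{corner}
There is an abelian subgroup of $\Pi$ which maps onto a conjugate of $P$, and in which finitely many boundary loops generate a subgroup of finite index.
\end{lem}

\begin{proof}
Choose coordinates $x_1,\dots,x_m$ on $V_\C$ in which $P$ is diagonal, a non-zero polynomial $f$ vanishing outside $U'$, and an integer $a>\deg f$. Substitute $x_1=z_1$ and $x_{i+1}=x_i^az_{i+1}$. In a monomial $\prod x_i^{\mu_i}$ of $f$, the exponent of $z_j$ is $\lfloor w/a^{j-1}\rfloor$, where $w=\sum\mu_ia^{i-1}$. The monomial with least $w$ therefore divides all the others. So $f$ is a monomial in the $z_j$ times a polynomial with non-zero constant term.

It follows that $U'$ contains $\{0<|z_j|<\varepsilon\text{ for all }j\}$ for some $\varepsilon>0$. The group $P$ acts diagonally on this set, and the quotient is homotopy equivalent to the torus $(S^1)^m/P$. The image in $\Pi$ of its fundamental group has the required properties, the boundary loops being those around the divisors $z_j=0$.
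\end{proof}

\emph{For the rest of this section, assume that $\Pi\to H$ lifts to a homomorphism $\rho_0:\Pi\to\GL_2(\cO)$.} Here $\cO$ is a local domain of characteristic zero whose residue field $k$ contains $\F_q$; if $q=p$, we require $\cO=\W(k)$. Let $\HH$ be the upper half-plane.

\begin{prop}\label{period}
There are a totally real number field $F$ and a representation $\rho:\Pi\to\SL_2(F)$ such that:
\begin{enumerate}
\item the surjection $\Pi\to\PSL_2(\F_q)$ factors through the projective image of $\rho$;
\item the $\cO_F$-span of $\rho(\Pi)$ is an order $\mathcal A\subset M_2(F)$;
\item boundary loops have quasi-unipotent images, not all of finite order;
\item for each $\sigma$ in the set $\Sigma$ of real embeddings of $F$, there is a holomorphic $\sigma\rho$-equivariant map $\tau_\sigma:\widetilde U\to\HH$.
\end{enumerate}
\end{prop}

\begin{proof}
The entries of $\rho_0$ generate a finitely generated domain, which we embed in $\C$. Since $H$ is perfect, $\C[V]^H$ is factorial, so $\mathrm{Pic}(U)=0$. By Kummer theory, every class in $H^1(U,\Z/a)$ comes from a unit, hence from $H^1(U,\Z)$. Thus $H_1(U,\Z)$ is torsion-free, and $\det\rho_0$ has a square root. Dividing by it gives $\rho:\Pi\to\SL_2(\C)$ satisfying (1).

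A proper algebraic subgroup of $\mathrm{PGL}_2(\C)$ is solvable or isomorphic to $A_5$, so (1) shows that $\rho$ is Zariski dense. If $\rho$ factored projectively through an orbicurve, its projective image on any connected subvariety of a fibre would be cyclic. This is excluded by (1) and Lemma \ref{fibre}. So Theorem \ref{cs} applies to $\rho$ and to all its conjugates under $\mathrm{Aut}(\C)$.

Suppose that all boundary loops have images of finite order. The subgroup of Lemma \ref{corner} then has finite abelian, hence cyclic, image in $\SL_2(\C)$. By (1), $q=p$, and the projective image of $\rho_0$ contains an element of order $p$. For this element, $\tr^2/\det=2+\zeta+\zeta^{-1}$ with $\zeta$ a primitive $p$-th root of unity. This number does not lie in $\W(k)$, since it generates a ramified extension of $\Q_p$ for $p\geq5$. This proves (3). In particular, $\pm\rho(\Pi)$ contains a non-trivial unipotent element.

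The traces of $\rho$ generate a number field $F$. Each conjugate of $\rho$ preserves a non-degenerate Hermitian form, which has signature $(1,1)$ because of the unipotent element. So $F$ is totally real. The $F$-span of $\rho(\Pi)$ is a quaternion algebra containing a non-zero nilpotent, so we may assume that $\rho(\Pi)\subset\SL_2(F)$. Integrality of the traces gives (2).

Finally, the Hodge line of $\sigma\rho$ defines an equivariant holomorphic map from $\widetilde U$ to the upper or lower half-plane. Conjugating by $\mathrm{diag}(a,1)$, with $a\in F^\times$ of suitable signs, gives (4).
\end{proof}

For $I\subset\Sigma$, put $\omega_I=\bigwedge_{\sigma\in I}d\tau_\sigma$. By a \emph{change of coordinates} we mean acting on $\rho$ and on the $\tau_\sigma$ by an element of $\SL_2(F)$.

\begin{lem}\label{rank}
There is a non-empty family $\cI$ of $7$-element subsets of $\Sigma$, containing each $\sigma$ equally often, such that $\omega_I\neq0$ for all $I\in\cI$.
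\end{lem}

\begin{proof}
Let $\Gamma=\mathcal A\cap\SL_2(F)$, and let $\Gamma_1$ be a neat normal congruence subgroup. Let $U_1\to U$ be the finite cover defined by $\rho^{-1}(\Gamma_1)$. The $\tau_\sigma$ define a map $f$ from $U_1$ to the Hilbert modular variety $M=\Gamma_1\backslash\HH^\Sigma$. It is algebraic by Borel's theorem \cite{Bo}, and descends to $U\to\Gamma\backslash\HH^\Sigma$. On a connected subvariety of a fibre of the latter map, the image of $\rho$ fixes a point of $\HH^\Sigma$, so it is abelian. By Lemma \ref{fibre}, $\delta=\dim f(U_1)$ is at least $7$.

Take a smooth projective toroidal compactification $\overline M$ with simple normal crossing boundary $B$ \cite{AMRT}. We use two of its standard properties. The open strata of $B$ are algebraic tori. At a point of $B$, after a change of coordinates, the loops around the branches act as translations by $\Q$-linearly independent elements of $F$. Extend $f$ to a morphism $X\to\overline M$, where $X$ is a simple normal crossing compactification of $U_1$. By Proposition \ref{period}(3), $f(X)$ meets $B$.

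Starting from $Y_0=X$, we construct for $1\leq i\leq7$ a component $B_i$ of $B$, a component $E_i$ of $f^{-1}(B_i)$, and a closed irreducible $Y_i\subset Y_{i-1}\cap E_i$, such that
$$f(Y_{i-1})\not\subset B_i\qquad\text{and}\qquad\dim f(Y_i)=\delta-i.$$
Some component $B_i$ meets $f(Y_{i-1})$ without containing it. This was just seen for $i=1$. For $i>1$, the complete positive-dimensional variety $f(Y_{i-1})$ would otherwise lie in an open stratum of $B$, which is affine. Now $f(Y_{i-1})\cap B_i$ has dimension $\delta-i$ and is the image of $Y_{i-1}\cap f^{-1}(B_i)$, so $E_i$ and $Y_i$ exist.

For $j<i$ we have $Y_{i-1}\subset E_j$, so $f(E_j)\not\subset B_i$. The matrix $(\mathrm{ord}_{E_j}f^*B_i)_{i,j\leq7}$ is thus triangular with non-zero diagonal. At a point of $Y_7$, choose coordinates $z_1,\dots,z_m$ with $E_j=\{z_j=0\}$ for $j\leq7$ and $(\Delta^*)^m\subset U_1$. The loop around $z_j=0$ acts as a translation by some $b_j\in F$, and by triangularity $b_1,\dots,b_7$ are $\Q$-linearly independent.

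Write $z_j=e^{2\pi is_j}$. The function $r_\sigma=\tau_\sigma-\sum_j\sigma(b_j)s_j$ is single-valued on $(\Delta^*)^m$. Since $\mathrm{Im}\,\tau_\sigma>0$, the function $e^{ir_\sigma}$ is meromorphic on $\Delta^m$, hence a monomial times a unit. The monomial is trivial, because $e^{ir_\sigma}$ has a logarithm. So $r_\sigma$ is holomorphic on $\Delta^m$, and
$$d\tau_\sigma=\sum_j\bigl(\sigma(b_j)+O(|z|)\bigr)\,ds_j.$$
Let $\cI$ consist of the $I$ with $\det(\sigma(b_j))_{\sigma\in I,\,j\leq7}\neq0$. It is non-empty, and $\omega_I\neq0$ for $I\in\cI$. It is stable under $\mathrm{Gal}(\overline\Q/\Q)$, which acts transitively on $\Sigma$.
\end{proof}

\section{Application to local systems and Galois groups}\label{S6}

\begin{thm}\label{local}
Let $q$ be large, and let $U\subset S_\C$ be any dense open subset. For every field $k\supset\F_q$, the local system $\mathcal L|_U$ has no lift to $\W(k)$. If $q\neq p$, it has no lift to any local domain of characteristic zero.
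\end{thm}

\begin{proof}
Suppose the contrary, so that section \ref{S5} applies. We will construct a subharmonic function on $\C$ that violates the maximum principle. Put $g=[F:\Q]$, $y_\sigma=\mathrm{Im}\,\tau_\sigma$ and $y=(\prod_\sigma y_\sigma)^{1/g}$.

\emph{Step 1: height in the cusps.} For a non-zero nilpotent $Z\in\mathcal A$, define on $\widetilde U$
$$h_Z=\prod_\sigma\|\gamma_\sigma^{-1}\sigma(Z)\gamma_\sigma\|^{-1/g},$$
where $\gamma_\sigma\in\SL_2(\R)$ sends $i$ to $\tau_\sigma$, and $\|\cdot\|$ is the Hilbert--Schmidt norm. In coordinates where $Z=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)$, we have $h_Z=y/|N_{F/\Q}(b)|^{1/g}$.

If $Z$ and $Z'$ are not proportional, $\tr(ZZ')$ is a non-zero algebraic integer. The Cauchy--Schwarz inequality then gives $h_Zh_{Z'}\leq1$. Put $h=\sup_Zh_Z$. Near a point where $h>1$, it follows that $h=h_Z$ for a fixed $Z$: only one line $FZ$ contributes, and on it $b$ ranges over a fractional ideal, so $|N_{F/\Q}(b)|$ has a positive minimum. The function $h$ is $\Pi$-invariant. It is continuous, because the $\log h_Z$ are uniformly Lipschitz in the $\tau_\sigma$ for the hyperbolic metric.

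\emph{Step 2: a subharmonic function.} Let $D=\mathbb P^m\setminus U'$. Take a general line $\ell\subset\mathbb P^m$. It meets $D$ only at smooth points of its divisorial part, transversally, and no $\omega_I$ with $I\in\cI$ vanishes identically above it. Choose a point $\infty\in\ell\cap U'$, and an affine chart of $\mathbb P^m$ whose complement meets $\ell$ only at $\infty$. Measure forms by the Euclidean norm of this chart. On $\ell^\circ=\ell\setminus(D\cup\{\infty\})$, put
$$u=\frac1{|\cI|}\sum_{I\in\cI}\log\frac{\|\omega_I\|}{\prod_{\sigma\in I}y_\sigma}=\frac1{|\cI|}\sum_{I\in\cI}\log\|\omega_I\|-7\log y.$$
The forms are evaluated at points of $\ell^\circ$, not pulled back to it. The first expression shows that $u$ is single-valued and invariant under changes of coordinates. The second follows from Lemma \ref{rank}, and shows that $u$ is subharmonic.

Set $c=11/10$, so that $2\pi c<7$. Let $\psi(t)=0$ for $t\leq1$, and $\psi(t)=t-1-\log t$ for $t\geq1$. We claim that
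$$v=u-7\psi(h/c)$$
is subharmonic on $\ell^\circ$. Where $h<c$, we have $v=u$. Where $h>1$, we locally have $h/c=\kappa y$ in suitable coordinates, with $\kappa>0$ constant. There
$$v=\frac1{|\cI|}\sum_{I\in\cI}\log\|\omega_I\|-7(\log+\psi)(\kappa y)+7\log\kappa.$$
The function $\log+\psi$ is concave and increasing, and $y$ is a concave function of the harmonic functions $y_\sigma$. This proves the claim.

\emph{Step 3: $v$ is bounded above near $\ell\cap D$.} At a point of $\ell\cap D$, choose coordinates $(z,w)\in\Delta\times\Delta^{m-1}$ with $D=\{z=0\}$. Put $L=\log(1/|z|)$. Let $\gamma\in\rho(\Pi)$ be the local monodromy. It is quasi-unipotent, so there are three cases.

If $\gamma=\pm1$, the $\tau_\sigma$ are single-valued and extend to holomorphic maps $\Delta^m\to\HH$. So $v\leq u\leq O(1)$.

Suppose that $\gamma\neq\pm1$ has finite order. In a disc coordinate centred at its fixed point, $\sigma(\gamma)$ is multiplication by $e^{2\pi i\alpha_\sigma}$, with $0<\alpha_\sigma<1$. In this coordinate, $\tau_\sigma$ is $z^{\alpha_\sigma}$ times a single-valued function. That function is $O(|z|^{-\alpha_\sigma})$, hence holomorphic on $\Delta^m$. If $\alpha$ is the mean of the $\alpha_\sigma$, we get
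$$u\leq(1-7\alpha)L+O(1).$$
The numbers $4\sin^2(\pi\alpha_\sigma)$ are the conjugates of the non-zero algebraic integer $4-(\tr\gamma)^2$. Therefore
$$2\pi\alpha\geq\frac1g\sum_\sigma2\sin(\pi\alpha_\sigma)\geq\Bigl(\prod_\sigma2\sin(\pi\alpha_\sigma)\Bigr)^{1/g}\geq1.$$
So $7\alpha>1$, and $v\leq u\leq O(1)$.

Suppose finally that $\gamma=\pm(1+Z)$, with $Z=\left(\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right)\neq0$ in suitable coordinates. The Schwarz--Pick lemma gives $|\partial_z\tau_\sigma|/y_\sigma=O(1/|z|)$ and $|\partial_{w_j}\tau_\sigma|/y_\sigma=O(1)$. Hence $u\leq L+O(1)$. Write $z=e^{2\pi is}$. The same lemma, applied to the points $s$ and $s+1$ of $\HH$, gives $|\sigma(b)|/y_\sigma\leq1/\mathrm{Im}\,s$. Thus $h\geq h_Z\geq L/2\pi$, and
$$v\leq\Bigl(1-\frac7{2\pi c}\Bigr)L+O(\log L),$$
which is bounded above.

\emph{Conclusion.} By Step 3, $v$ extends to a subharmonic function on $\ell\setminus\{\infty\}\simeq\C$. Each $\omega_I$ is holomorphic near $\infty$, so its Euclidean norm tends to $0$ there. Hence $v$ tends to $-\infty$ at infinity, and the maximum principle forces $v\equiv-\infty$. This contradicts the choice of $\ell$.
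\end{proof}

\begin{coro}\label{galois}
Let $q$ be large and $K=\Q(S)$. The representation $\mathrm{Gal}(\overline K/K)\to\SL_2(\F_q)$ defined by $\mathcal L$ lifts to $\W_2(\F_q)$ and stably lifts to $\W(\F_q)$. For every $k\supset\F_q$, it has no lift to $\W(k)$ ramified along only finitely many prime divisors of $S$.
\end{coro}

\begin{proof}
The first assertion is Theorem \ref{dcf}. By purity of the branch locus, a finitely ramified lift would define a lift of $\mathcal L$ on a dense open subset of $S$. Base change to $\C$ contradicts Theorem \ref{local}.
\end{proof}

\begin{rem}\label{open}
Unlike Theorem \ref{threshold}, Theorem \ref{local} fails for $q=5$. Indeed, a mod $5$ Galois representation of dimension $2$ with cyclotomic determinant comes from an elliptic curve \cite[\S1]{ST}. So absolute Galois groups have lifts that Kummer theory does not account for. We leave open whether Corollary \ref{galois} holds without the restriction on ramification, and whether the Galois representations covered by Theorem \ref{dcf} always lift modulo $p^3$.
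\end{rem}

\begin{thebibliography}{AMRT}
\bibitem[AMRT]{AMRT} A. Ash, D. Mumford, M. Rapoport and Y.-S. Tai, Smooth compactifications of locally symmetric varieties, 2nd ed., Cambridge Univ. Press, 2010.
\bibitem[BT]{BT} B. Bakker and J. Tsimerman, The geometric torsion conjecture for abelian varieties with real multiplication, J. Differential Geom. 109, 2018.
\bibitem[Bi]{Bi} C. Birkar, Singularities of linear systems and boundedness of Fano varieties, Ann. of Math. 193, 2021.
\bibitem[Bo]{Bo} A. Borel, Some metric properties of arithmetic quotients of symmetric spaces and an extension theorem, J. Differential Geom. 6, 1972.
\bibitem[BR]{BR} J. Buhler and Z. Reichstein, On the essential dimension of a finite group, Compositio Math. 106, 1997.
\bibitem[CS]{CS} K. Corlette and C. Simpson, On the classification of rank-two representations of quasiprojective fundamental groups, Compositio Math. 144, 2008.
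\bibitem[DCF]{DCF} C. De Clercq and M. Florence, Lifting low-dimensional local systems, Math. Z. 300, 2022; arXiv:1812.08068.
\bibitem[DCF1]{DCF1} C. De Clercq and M. Florence, Smooth profinite groups I: geometrizing Kummer theory, arXiv:2009.11130.
\bibitem[K]{K} C. Khare, Base change, lifting, and Serre's conjecture, J. Number Theory 63, 1997.
\bibitem[KL]{KL} C. Khare and M. Larsen, Liftable groups, negligible cohomology and Heisenberg representations, arXiv:2009.01301.
\bibitem[LPT]{LPT} F. Loray, J. V. Pereira and F. Touzet, Representations of quasi-projective groups, flat connections and transversely projective foliations, J. \'Ec. polytech. Math. 3, 2016.
\bibitem[Lu]{Lu} Y. Luo, On the finiteness of geometric representations for varieties over finite fields, arXiv:2606.31341.
\bibitem[MS1]{MS1} A. Merkurjev and F. Scavia, Galois representations modulo $p$ that do not lift modulo $p^2$, arXiv:2410.12560.
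\bibitem[MS2]{MS2} A. Merkurjev and F. Scavia, The lifting problem for Galois representations, arXiv:2501.18906.
\bibitem[PS]{PS} Yu. Prokhorov and C. Shramov, Jordan property for Cremona groups, Amer. J. Math. 138, 2016.
\bibitem[ST]{ST} N. Shepherd-Barron and R. Taylor, Mod $2$ and mod $5$ icosahedral representations, J. Amer. Math. Soc. 10, 1997.
\end{thebibliography}

\end{document}
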